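\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=1in]{geometry}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\numberwithin{equation}{section}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\LL{\mathbb{L}}
\def\F{\mathcal{F}}
\def\N{\mathcal{N}}
\def\B{\mathcal{B}}
\def\T{\mathcal{T}}
\def\Z{\mathcal{Z}}
\def\dd{\mathrm{d}}

\begin{document}
\allowdisplaybreaks
\title{\Large\bf Pathwise fluctuations of the derivative martingale of branching random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the whole trajectory of the fluctuations of the derivative martingale of a branching random walk converges to a L\'evy process whose jumps are decorated with excursions. The excursions overshoot the jumps, so convergence fails in all four Skorokhod topologies. If the spine has finite variance, our only assumption is the one that is necessary for the martingale limit to be non-trivial. We also allow spines of infinite variance and arithmetic walks. The L\'evy process is $1$-stable in the non-arithmetic case and semistable in the arithmetic case. This strengthens a finite-dimensional limit theorem of Hou, Ren and Song.
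\end{abstract}

\section{Introduction}

Let $Z_t$ be the derivative martingale of a branching Brownian motion with the usual normalization, and let $Z_\infty$ be its limit. Under an $L\log^3L$ condition on the offspring law, Maillard and Pain \cite{MP} proved that the finite-dimensional distributions of
\[
\Big(\sqrt t\Big(Z_\infty-Z_{at}+\frac{\log t}{\sqrt{2\pi at}}Z_\infty\Big)\Big)_{a\ge1}
\]
converge to those of a spectrally positive $1$-stable L\'evy process read at the times $a^{-1/2}Z_\infty$. They traced the fluctuations to the rare particles that come down to $\frac12\log t+O(1)$.

We study the discrete-time model. It starts with one particle at the origin. In each generation, every particle is replaced by finitely many children, whose displacements form an independent copy of a fixed point process. We write $\N(n)$ for generation $n$, $|x|$ and $V(x)$ for the generation and position of a particle $x$, and $(\F_n)$ for the natural filtration. Under $\P_y$ the first particle is at $y$, and $\P=\P_0$. Put
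\[
W_n:=\sum_{x\in\N(n)}e^{-V(x)},\quad D_n:=\sum_{x\in\N(n)}V(x)e^{-V(x)},\quad \widetilde W_1:=\sum_{x\in\N(1)}(V(x))_+e^{-V(x)}.
\]
When $\E W_1=1$, let $\{(S_n)_{n\ge0},\mathbf P\}$ be the random walk with step law $\mathbf E\varphi(S_1)=\E\sum_{x\in\N(1)}e^{-V(x)}\varphi(V(x))$. Under $\mathbf P_y$ it starts at $y$. Earlier results use the following assumptions.
\begin{itemize}
\item[{\bf(A1)}] $\E W_1=1$, $\mathbf ES_1=0$ and $\sigma^2:=\mathbf ES_1^2\in(0,\infty)$.
\item[{\bf(A2)}] $\E(W_1(\log_+W_1)^2)+\E(\widetilde W_1\log_+\widetilde W_1)<\infty$.
\item[{\bf(A3)}] The law of $S_1$ is non-arithmetic.
\item[{\bf(A4)}] $\E(W_1(\log_+W_1)^3)+\E(\widetilde W_1(\log_+\widetilde W_1)^2)<\infty$.
\item[{\bf(A5)}] $\mathbf Ee^{-\varepsilon S_1}<\infty$ for some $\varepsilon>0$.
\end{itemize}
Under {\bf(A1)}, the derivative martingale $D_n$ has an almost sure limit $D_\infty\ge0$, which is non-trivial exactly when {\bf(A2)} holds \cite{BK,AE,Chen}. In that case A\"id\'ekon and Shi \cite{AS} showed that $\sqrt nW_n\to\sqrt{2/(\pi\sigma^2)}D_\infty$ in probability. Buraczewski, Iksanov and Mallein \cite{BIM} proved that {\bf(A1)}--{\bf(A4)} imply the convergence of the conditional law, given $\F_n$, of
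\begin{equation}\label{classic}
\sqrt n\Big(D_\infty-D_k+\frac{\log n}{2}W_k\Big)
\end{equation}
for $k=n$. Adding {\bf(A5)}, Hou, Ren and Song \cite[Theorem 2.1]{HRS} obtained joint convergence at finitely many times $k=\lceil an\rceil$, with a limit of the same form as in \cite{MP}. For spines attracted to a stable law, the first-order behaviour of $D_n$ and $W_n$ was found by He, Liu and Zhang \cite{HLZ} and by Boutaud and Maillard \cite{BM2}. We know of no fluctuation theorem for $D_n$ in that setting.

Our goal is to find the limit of the entire path \eqref{classic}, $k\ge n$, and to do so without {\bf(A3)}, {\bf(A4)}, {\bf(A5)} or the finiteness of $\sigma^2$. Let $\tau:=\inf\{k\ge0:S_k<0\}$ and
\[
G(y):=\mathbf E\sum_{0\le k<\tau}1_{\{S_k\le y\}},\qquad \Lambda:=1+\log_+(W_1+\widetilde W_1).
\]
By duality, $G$ is the renewal function of the weak ascending ladder heights. Thus $G(y)=O(y)$ as $y\to\infty$, and $G$ grows exactly linearly if $\sigma^2<\infty$. Our assumptions are:
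\begin{itemize}
\item[{\bf(H1)}] $\E W_1=1$, and $S_1$ is integrable, centered and not identically zero.
\item[{\bf(H2)}] $\E\big((\Lambda W_1+\widetilde W_1)G(\Lambda)\big)<\infty$.
\item[{\bf(H3)}] $\liminf_{n\to\infty}\mathbf P(S_n\ge0)>0$.
\end{itemize}
If $\sigma^2<\infty$, then {\bf(H3)} is automatic, and {\bf(H1)}--{\bf(H2)} are equivalent to {\bf(A1)}--{\bf(A2)} by \cite[Lemma B.1]{AE}. Condition {\bf(H3)} also holds for every centered walk attracted to a stable law of index $\alpha>1$. When $G(y)$ is of order $y^{\alpha-1}$, {\bf(H2)} is the moment condition of \cite{HLZ}.

\section{Main result}

Assume {\bf(H1)} and {\bf(H2)}. We will see in Section \ref{ss:spine} that $\mu:=\mathbf E|S_\tau|$ is finite and that $D_n$ converges almost surely to a non-trivial limit $D_\infty\ge0$. Put
\[
p_n:=\mathbf P(\tau>n)/\mu,\qquad \ell_0(y):=\E(D_\infty\wedge e^y).
\]
If $\sigma^2<\infty$, then $p_n\sim\sqrt{2/(\pi\sigma^2n)}$, see \cite[Section 2]{AS}. Let $\LL$ be the closed group generated by the support of $S_1$. We write $\dd m$ for Lebesgue measure if $\LL=\R$, and for $d$ times counting measure if $\LL=d\mathbb Z$. Limits as $y\to\infty$ are taken along $\LL$. A continuous function $\ell:\LL\to\R$ is called \emph{admissible} if
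\[
c:=\lim_{y\to\infty}(\ell_0(y)-\ell(y))
\]
exists and is finite. In particular $\ell_0$ is admissible. Fix an admissible $\ell$ and put $h(y):=\ell(y)e^{-y}$. For $b_n\in\LL$ and $k\ge n$, define
\[
Y_n(k):=e^{b_n}\Big(D_\infty-\sum_{x\in\N(k)}\ell(V(x)-b_n)e^{-V(x)}\Big),\qquad t_n(k):=\frac{p_k}{p_n}.
\]
For $\ell(y)=y$ and $b_n=\frac12\log n$, the variable $Y_n(k)$ is \eqref{classic}.

Let $\Gamma_n$ be the polygonal curve through the points $(t_n(k),Y_n(k))$, $k=n,n+1,\dots$, completed by their limit $(0,0)$. Curves $[0,1]\to\R^2$ are compared in the Fr\'echet distance
\[
\mathrm{dist}(\Gamma,\Gamma'):=\inf_{\phi,\phi'}\|\Gamma\circ\phi-\Gamma'\circ\phi'\|_\infty,
\]
where $\phi,\phi'$ are continuous non-decreasing maps of $[0,1]$ onto itself. On completed graphs of c\`adl\`ag functions, this is Skorokhod's $M_1$ distance.

The limit is built from a branching random walk with an infinite past. Let $\Q$ be the spine measure of Lyons \cite{Lyons}. Under $\Q$, the spine particle $w_k$ reproduces with the offspring law biased by $W_1$, and $w_{k+1}$ is chosen among its children with weights $e^{-V}$. All other particles reproduce as under $\P$. The sequence $(V(w_k))$ is a copy of $(S_k)$, and we use the symbol $\tau$ for it too. A \emph{block} is what remains of this tree when $w_\tau$ and its descendants are deleted.

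Let $\B_0$ be an ordinary branching random walk. Obtain $\B_j$ from $\B_{j-1}$ by adding an independent block, translated in space and time so that the root of $\B_{j-1}$ takes the place of $w_\tau$. Let $\B_\infty:=\bigcup_j\B_j$, whose generations are indexed by $\mathbb Z$. We write $\mathsf P$ and $\mathsf E$ for the law of this construction and its expectation. For $j\le\infty$, put
\[
\chi_j:=1/\#\{x\in\B_j:|x|=0,\ V(x)=0\}
\]
if all positions in $\B_j$ are non-negative and those in negative generations are positive. Put $\chi_j:=0$ otherwise.

Let $\mathcal C$ be the space of real sequences $\omega=(\omega_i)_{i\in\mathbb Z}$ which tend to $0$ at $-\infty$ and to a finite limit $\omega_\infty$ at $+\infty$, with the supremum norm. Define a measure $\nu$ on $\mathcal C$ by
\begin{equation}\label{nu}
\nu(F):=\frac1\mu\int_\LL e^m\,\mathsf E\big(\chi_\infty F(\omega^{h,\infty}(m))\big)\dd m,\qquad
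\omega^{h,j}_i(m):=\sum_{x\in\B_j,\,|x|=i}h(m+V(x)).
\end{equation}
Let $\Pi$ be the image of $\nu$ under $\omega\mapsto\omega_\infty$, restricted to $(0,\infty)$. We show in Section \ref{ss:one} that $\nu$ is well defined, that $\nu(\|\omega\|>\eta)<\infty$ for $\eta>0$, and that $\Pi$ does not depend on $\ell$ and satisfies
\begin{equation}\label{Pi}
\Pi(e^ax,\infty)=e^{-a}\Pi(x,\infty),\qquad \int_1^{e^a}\Pi(s,\infty)\dd s=a,\qquad x>0,\ 0<a\in\LL.
\end{equation}
Let $X$ be the L\'evy process, independent of $D_\infty$, with
\[
\E e^{\mathrm i\lambda X_t}=\exp\Big\{t\Big(\mathrm ic\lambda+\int\big(e^{\mathrm i\lambda x}-1-\mathrm i\lambda(x\wedge1)\big)\Pi(\dd x)\Big)\Big\}.
\]
By \eqref{Pi}, $X$ is semistable of index $1$. If $\LL=\R$, then $\Pi(\dd x)=x^{-2}\dd x$ and $X$ is $1$-stable. Its exponent is then $\mathrm i(c-\gamma)\lambda-\frac\pi2|\lambda|-\mathrm i\lambda\log|\lambda|$, where $\gamma$ is Euler's constant.

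For $z\ge0$, let $(t_i,\omega^i)$ be the atoms of a Poisson process on $(0,1)\times\mathcal C$ with intensity $z\,\dd t\otimes\nu$. Let $(X^z_t)_{t\in[0,1]}$ be the version of $(X_{zt})$ given by the L\'evy--It\^o construction with jumps $\omega^i_\infty$ at the times $t_i$. The curve $\Gamma^z$ follows the graph of $X^z$ from $t=1$ down to $t=0$. At each $t_i$ it passes from $X^z_{t_i}$ to $X^z_{t_i-}$ along the vertical polygonal line through
\[
(t_i,\,X^z_{t_i}-\omega^i_j),\qquad j\in\mathbb Z,
\]
taken in increasing order of $j$. To parametrize $\Gamma^z$, insert intervals of summable lengths at the $t_i$. The result is continuous, because only finitely many $\|\omega^i\|$ exceed any $\eta>0$.

\begin{thrm}\label{thm}
Assume {\bf(H1)}--{\bf(H3)}, and let $\ell$ be admissible. Let $b_n\in\LL$, and let $n\to\infty$ along a sequence on which $e^{b_n}p_n\to\theta\in(0,\infty)$. Then, for every bounded continuous function $\Phi$ of a curve,
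\[
\E\big(\Phi(\Gamma_n)\,\big|\,\F_n\big)\longrightarrow \E\big(\Phi(\Gamma^z)\big)\big|_{z=\theta D_\infty}\qquad\mbox{in probability}.
\]
\end{thrm}

If $\LL=\R$, one may take $b_n=-\log p_n$, and no subsequence is needed. If $\LL=d\mathbb Z$, every subsequence has a further subsequence to which the theorem applies. The centering in \eqref{classic} is available at the price of one more logarithm:
\begin{itemize}
\item[{\bf(H4)}] $\E\big((\Lambda W_1+\widetilde W_1)\Lambda G(\Lambda)\big)<\infty$.
\end{itemize}
This condition follows from {\bf(A4)}, by \cite[Lemma 3.3]{HRS}.

\begin{prop}\label{prop:lin}
Under {\bf(H1)} and {\bf(H4)}, the function $\ell(y)=y$ is admissible. For this choice, $Y_n(k)=e^{b_n}(D_\infty-D_k+b_nW_k)$.
\end{prop}

If $S_1$ is attracted to a stable law of index $\alpha\in(1,2]$ without negative jumps, then $p_n$ is regularly varying with index $-1/\alpha$, see \cite[Section 8.9]{BGT}. The clock $t_n$ is then explicit.

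\begin{cor}\label{cor}
In the setting of Theorem \ref{thm}, suppose that $p_n$ is regularly varying with index $-1/\alpha<0$. In (i) and (ii), convergence is meant in the conditional sense of the theorem.

(i) The finite-dimensional distributions of $(Y_n(\lceil an\rceil))_{a\ge1}$ converge to those of $(X_{\theta a^{-1/\alpha}D_\infty})_{a\ge1}$.

(ii) $\sup_{k\ge n}|Y_n(k)|$ converges in law to $\sup_t|X^z_t|\vee\sup_{i,j}|X^z_{t_i}-\omega^i_j|$, with $z=\theta D_\infty$.

(iii) $(Y_n(\lfloor an\rfloor))_{a\in[1,2]}$ does not converge in law in any of the topologies $J_1$, $J_2$, $M_1$, $M_2$.
\end{cor}

Under {\bf(A1)}, {\bf(A3)} and {\bf(A4)}, take $\ell(y)=y$ and $b_n=\frac12\log n$. Then (i) is \cite[Theorem 2.1]{HRS} without {\bf(A5)}, and Theorem \ref{thm} gives the pathwise limit of the same process. When $\sigma^2<\infty$, the hypotheses of the theorem cannot be weakened, because $D_\infty=0$ if {\bf(A2)} fails. We do not claim that they are the weakest possible when $\sigma^2=\infty$. The next result shows that the subsequences, the change of centering and {\bf(H3)} cannot simply be dropped.

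\begin{prop}\label{prop:ex}
(i) There is an arithmetic branching random walk satisfying {\bf(A1)}, {\bf(A4)} and {\bf(A5)} for which $X$ is not stable and the conditional law of \eqref{classic} with $k=n$ does not converge in probability.

(ii) There is a branching random walk satisfying {\bf(A1)}--{\bf(A3)} for which \eqref{classic} with $k=n$ tends to $+\infty$ in probability on $\{D_\infty>0\}$.

(iii) There is a branching random walk satisfying {\bf(H1)} and {\bf(H4)} for which the conclusion of Theorem \ref{thm} is false.
\end{prop}

The proofs in \cite{MP,HRS} place a barrier above $\frac12\log n$ and count the particles that cross it. We instead treat the contributions of the particles of generation $n$ as independent random elements of $\mathcal C$. Cutting the spine at its descending ladder epochs turns the analysis of one contribution into a renewal problem, in which $\sigma^2$ plays no role. The large contributions form an asymptotically Poisson process. The small ones are compared with bounded supermartingales, which can be controlled uniformly in time.

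Several ideas come from earlier work. Madaule \cite{Mad} studied $D_\infty$ as seen from the global minimum by reversing the spine. A related representation for perpetuities is in \cite{ESZ}. Lemma \ref{lem:ren} is a simple instance of nonlinear renewal theory \cite{LS}. The proof of Lemma \ref{lem:SH} adapts the truncated first moment method of \cite{BM1}. Limits with decorated jumps go back to Whitt \cite[Chapter 15]{Whitt}; see \cite{BPS,FFT,FFMT} for stationary sequences and dynamical systems.

\section{Preliminaries}

From now on {\bf(H1)} and {\bf(H2)} are in force. The symbol $\lesssim$ denotes an inequality up to a multiplicative constant. We put
\[
f(x):=1-e^{-x},\qquad \varrho(y):=(1+|y|)e^{-y}.
\]
Note that $\varrho(y+y')\le\varrho(y)\varrho(y')$, and that $\varrho(y)\le1\wedge2e^{-y/2}$ for $y\ge0$.

\subsection{Spine decomposition}\label{ss:spine}

Since $-V(x)\le\log_+W_1$ for $x\in\N(1)$, we have $\sum_{x\in\N(1)}\varrho(V(x))\le(W_1+\widetilde W_1)\Lambda\le e^{2\Lambda-2}$. Let $\Lambda_k$ be the copy of $\Lambda$ computed from the displacements of the children of $w_k$. For $k<\tau$, it follows that
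\begin{equation}\label{beta}
\sum_{x\text{ child of }w_k}\varrho(V(x))\le\beta_k:=e^{2\Lambda_k-V(w_k)/2}.
\end{equation}
Let $\beta:=\sum_{k<\tau}\beta_k$. We have $\log(1+\beta)\le\log(1+\sum_k1\wedge\beta_k)+2\sup_k\Lambda_k1_{\{\beta_k>1\}}$, and therefore
\begin{equation}\label{logbeta}
(\log(1+\beta))^s\lesssim\sum_{k<\tau}(1\wedge\beta_k)\Lambda_k^s,\qquad s=1,2.
\end{equation}
The renewal measure $G(\dd y)$ gives mass at most $G(\Lambda)$ to each interval $[i\Lambda,(i+1)\Lambda)$. Summing over $i\ge0$, we get
\begin{equation}\label{Gint}
\int(1+y)^r\big(1\wedge e^{2\Lambda-y/2}\big)G(\dd y)\lesssim\Lambda^rG(\Lambda),\qquad r=0,1.
\end{equation}
Consequently
\begin{equation}\label{betamom}
\E_\Q(\log(1+\beta))^s\lesssim\E\big(W_1\Lambda^sG(\Lambda)\big).
\end{equation}
This is finite for $s=1$, and also for $s=2$ under {\bf(H4)}.

Let $0=H_0<H_1<\cdots$ be the absolute values of the strict descending ladder heights of $S$. We use the same notation for the positions of the roots of $\B_0,\B_1,\dots$, which have the same law. As $e^{-V(w_\tau)}\le\beta$, \eqref{betamom} shows that $\mu=\mathbf EH_1<\infty$, and that $\mathbf EH_1^2<\infty$ under {\bf(H4)}. The function
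\[
R(y):=\mu\sum_{j\ge0}\mathbf P(H_j\le y)
\]
is harmonic for the walk killed at $\tau$. It vanishes on $(-\infty,0)$, and $R(0)=\mu$. Also $R(y)\sim y$, so $R(y)$ is comparable to $1+y$ on $[0,\infty)$.

For a block whose root is at the origin, let $\Theta:=\sup_k\sum_{|x|=k}\varrho(V(x))$, the sum being over the particles of the block.

\begin{lemma}\label{lem:theta}
We have $\E_\Q\log_+\Theta<\infty$. Under {\bf(H4)}, $\E_\Q(\log_+\Theta)^2<\infty$.
\end{lemma}
\textbf{Proof:} Condition on the spine up to time $\tau$ and on the positions of the siblings $v$ of $w_1,\dots,w_\tau$. Then $\sum_v\varrho(V(v))\le\beta$. Let $r\ge0$. By the maximal inequality for the additive martingale, the probability that the subtree of some $v$ has a particle below $-r$ is at most $\beta e^{-r}$.

For each $v$, sum $R(V(x)+r)e^{-V(x)}$ over the generation-$k$ particles $x$ of its subtree, killed below $-r$. For $k<|v|$, give this sum the value it has at $k=|v|$. The total over $v$ is a non-negative martingale in $k$, with initial value $\lesssim(1+r)\beta$. Moreover $\varrho(y)\lesssim(1+r)R(y+r)e^{-y}$ for $y\ge-r$, and the spine contributes at most $1$ to each sum in $\Theta$. By the maximal inequality, the conditional probability of $\{\Theta>1+e^r\}$ is $\lesssim(1+r)^2\beta e^{-r}\lesssim\beta e^{-r/2}$. So the conditional mean of $(\log_+\Theta)^s$ is $\lesssim1+(\log(1+\beta))^s$. Now apply \eqref{betamom}.
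\hfill$\Box$

\medskip
Let $\Theta_j$ be the copy of $\Theta$ belonging to the $j$th block. Almost surely $H_j/j\to\mu$ and $(\log_+\Theta_j)/j\to0$. Hence
\begin{equation}\label{far}
\sup_i\sum_{x\in\B_\infty\setminus\B_j,\,|x|=i}\varrho(V(x))\le\sum_{l>j}\varrho(H_l)\Theta_l\underset{j\to\infty}{\longrightarrow}0\qquad\mathsf P\mbox{-a.s.}
\end{equation}

Let $\N^+(n)$ consist of the $x\in\N(n)$ which lie in $[0,\infty)$ together with all their ancestors. Put
\[
W_n^+:=\sum_{x\in\N^+(n)}e^{-V(x)},\qquad D_n^+:=\sum_{x\in\N^+(n)}R(V(x))e^{-V(x)}.
\]
Let $B$ be the limit of the non-negative martingale $D_n^+$. We write $B(x)$, $W^+_n(x)$ and $D_\infty(x)$ for the copies of $B$, $W_n^+$ and $D_\infty$ in the subtree of $x$, with positions measured from $V(x)$. Let $\T_j$ be the set of particles $x$ such that $|x|$ is the $j$th strict descending ladder epoch of the ancestral path of $x$. Thus $\T_0$ consists of the root. The set $\T:=\bigcup_j\T_j$ is almost surely finite, since $\E\#\T_j=(\mathbf Ee^{-H_1})^j$.

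\begin{lemma}\label{lem:B}
We have $\E B=\mu$. Under {\bf(H4)}, $\E(B\log_+B)<\infty$. Almost surely, $W_n\to0$ and
\begin{equation}\label{Ddec}
D_n\to D_\infty=\sum_{x\in\T}e^{-V(x)}B(x).
\end{equation}
\end{lemma}
\textbf{Proof:} Let $\Q^+$ be the spine measure with density $D_n^+/\mu$ on $\F_n$, see \cite{BK}. It is the transform of $\Q$ by the harmonic function $R$, so $\tau=\infty$ under $\Q^+$. By \eqref{Gint}, for $s=0,1$,
\begin{align*}
\E_{\Q^+}\sum_{k\ge0}(1\wedge\beta_k)\Lambda_k^s&=\frac1\mu\int\E\Big((1\wedge e^{2\Lambda-y/2})\Lambda^s\sum_{x\in\N(1)}R(y+V(x))e^{-V(x)}\Big)G(\dd y)\\
&\lesssim\E\big((\Lambda W_1+\widetilde W_1)\Lambda^sG(\Lambda)\big).
\end{align*}
The case $s=0$ gives $\beta<\infty$ $\Q^+$-a.s. Given the positions of the spine and its siblings, the mean of $D_n^+$ is $\lesssim1+\beta$. As $1/D_n^+$ is a $\Q^+$-supermartingale, $D_n^+$ converges $\Q^+$-a.s., and the limit is finite by Fatou's lemma. Hence $\Q^+$ has density $B/\mu$ on $\F_\infty$, and $\E B=\mu$. Under {\bf(H4)}, Jensen's inequality, \eqref{logbeta} and the case $s=1$ give $\E(B\log_+B)\lesssim1+\E_{\Q^+}\log(1+\beta)<\infty$.

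The supermartingale $W_n^+$ has mean $\mathbf P(\tau>n)$, so it tends to $0$ a.s. Since $R(y)\sim y$, it follows that $\sum_{x\in\N^+(n)}V(x)e^{-V(x)}\to B$. Now group the particles according to the last member of $\T$ on their ancestral line. This gives
\begin{equation}\label{Wdec}
W_n=\sum_{x\in\T,\,|x|\le n}e^{-V(x)}W^+_{n-|x|}(x)\longrightarrow0,
\end{equation}
and the same grouping gives \eqref{Ddec}.
\hfill$\Box$

\medskip
In particular $\min_{x\in\N(n)}V(x)\to\infty$, and $D_\infty=\sum_{x\in\N(n)}e^{-V(x)}D_\infty(x)$ for every $n$.

Let $\mathbb T^x$ be the whole branching random walk, with $x$ marked, translated so that $x$ has position $0$ and generation $0$. For $\varphi\ge0$,
\begin{equation}\label{spine}
\E\sum_{x\in\T_j}e^{-V(x)}\varphi(\mathbb T^x)=\mathsf E\varphi(\B_j).
\end{equation}
Indeed, by \cite{Lyons} the sum over $|x|=n$ is an expectation for a tree which has a spine up to $x=w_n$, and in which $w_n$ starts an ordinary branching random walk. Summing over $n$ stops the spine at its $j$th ladder epoch. The ladder epochs cut it into $j$ independent blocks, which we number backwards.

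\subsection{Elementary properties for centered random walk}

\begin{lemma}\label{lem:rw}
Assume {\bf(H3)}, and let $\delta:=\inf_{k\ge1}\mathbf P(S_k\ge0)>0$.

(i) $1-p_{n+m}/p_n\le2\delta^{-1}(m/n)^\delta$ for $1\le m\le n$.

(ii) $\limsup_{n\to\infty}p_n^{-1}\mathbf P(\tau>n,\ p_nR(S_n)\le\varepsilon)\lesssim\varepsilon^\delta$ for $0<\varepsilon<\delta/4$.

(iii) $\liminf_{n\to\infty}p_n^{-1}\mathbf P_y(\tau>n)\ge R(y)$ for $y\ge0$.
\end{lemma}
\textbf{Proof:} (i) Let $I_n:=\sum_{j<n}p_j$. Differentiating the Sparre Andersen identity \cite[XII.7]{Feller} gives
\[
np_n=\sum_{k=1}^n\mathbf P(S_k\ge0)p_{n-k}\ge\delta I_n.
\]
Thus $I_{j+1}/I_j\ge1+\delta/j\ge(1+1/j)^\delta$, and so $I_m\le(m/n)^\delta np_n/\delta$. The same identity gives
\[
np_n-(n+m)p_{n+m}\le\sum_{j<n}(p_j-p_{j+m})\le I_m.
\]
Since $mp_{n+m}\le I_m$, we get $n(p_n-p_{n+m})\le2I_m$, which proves (i).

(ii) Splitting $\tau$ at the ladder epochs gives $\mathbf E_y(\tau\wedge m)\le\sum_j\mathbf P(H_j\le y)\,\mathbf E(\tau\wedge m)=R(y)I_m$. Take $m=\lceil2\varepsilon n/\delta\rceil\le n$. If $p_nR(y)\le\varepsilon$, then $\mathbf P_y(\tau>m)\le R(y)I_n/m\le1/2$. By the Markov property, the probability in (ii) is at most $2\mathbf P(n<\tau\le n+m)$. Now apply (i).

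(iii) This is the argument of \cite{BD}. For $j\ge0$, consider the event that $H_j\le y$, that each of the first $j$ ladder steps lasts at most $n$, and that the next one lasts longer than $n$. These events are disjoint, and on each of them $\min_{k\le n}S_k\ge-y$. The probability of the $j$th is $(\mathbf P(H_j\le y)+o(1))\mu p_n$.
\hfill$\Box$

\medskip
Let $\widetilde{\mathsf P}:=(B/\mu)\mathsf P$, where $B$ is computed in $\B_0$. Under $\widetilde{\mathsf P}$ the blocks keep their joint law and remain independent of $\B_0$.

\begin{lemma}\label{lem:ren}
For $j\le\infty$, let $F_j$ be a random continuous function on $\LL$ determined by $\B_j$. Suppose that $|F_j(m)|\le Ce^{-|m|}$ for a constant $C$, and that $F_j\to F_\infty$ locally uniformly, almost surely. Then
\[
\lim_{y\to\infty}\mathsf E\sum_{j\ge0}F_j(y-H_j)=\frac1\mu\int_\LL\mathsf EF_\infty(m)\dd m.
\]
The same holds under $\widetilde{\mathsf P}$.
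\end{lemma}
\textbf{Proof:} The number of $H_j$ in a unit interval is stochastically dominated by $\#\{j:H_j\le1\}$, which has an exponential tail. So $\sum_je^{-|y-H_j|/2}$ is bounded in $L^2$, uniformly in $y$. The variables
\[
\varepsilon_J:=\sup_{j\ge J}\sup_me^{|m|/2}|F_j(m)-F_J(m)|
\]
are uniformly bounded and tend to $0$ a.s. By the Cauchy--Schwarz inequality, replacing $F_j$ by $F_{j\wedge J}$ changes both sides by $O(\|\varepsilon_J\|_2)$, uniformly in $y$. After this replacement, the terms with $j<J$ vanish in the limit. For the others, condition on $\B_J$ and use the key renewal theorem and bounded convergence. Here $H_1$ has the same span as $S_1$, by the Wiener--Hopf factorization.
\hfill$\Box$

\subsection{Tail estimates for the martingale limit}

Let $\mathsf m:=\min_xV(x)$, and for $j\le\infty$ let
\[
\Z_j:=\lim_{i\to\infty}\sum_{x\in\B_j,\,|x|=i}V(x)e^{-V(x)}.
\]
For finite $j$ the limit exists by Lemma \ref{lem:B}, since generation $0$ of $\B_j$ is finite and its members start ordinary branching random walks. By \eqref{far} it also exists for $j=\infty$, and $B\le\Z_j\uparrow\Z_\infty<\infty$. Put $\xi_j:=H_j+\log\Z_j$, and let $\mathsf m_j\le0$ be the lowest position in $\B_j$. By \eqref{Ddec} and \eqref{spine}, for $\varphi\ge0$,
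\begin{equation}\label{bias}
\E\big(D_\infty\varphi(\log D_\infty,\mathsf m);D_\infty>0\big)=\mu\,\widetilde{\mathsf E}\sum_{j\ge0}\varphi(\xi_j,\mathsf m_j-H_j).
\end{equation}

\begin{lemma}\label{lem:tail}
(i) $\E D_\infty=\infty$, and $\P(D_\infty>s)\lesssim1/s$ for $s>0$.

(ii) For every $\varepsilon>0$, $\lim_{A\to\infty}\sup_ye^y\P_y(D_\infty>\varepsilon,\ \mathsf m\ge A)=0$.
\end{lemma}
\textbf{Proof:} Taking $\varphi=1$ in \eqref{bias} gives $\E D_\infty=\infty$. For real $y$, \eqref{bias} also gives
\[
e^y\P(D_\infty>e^y)=\mu\widetilde{\mathsf E}K_y,\qquad K_y:=\sum_je^{y-\xi_j}1_{\{\xi_j>y\}}.
\]
The first index $J$ with $\xi_J>y$ is a stopping time. As $\Z_j$ increases, $K_y\le\sum_{i\ge0}e^{-(H_{J+i}-H_J)}$. So $K_y$ is bounded in $L^2(\widetilde{\mathsf P})$, uniformly in $y$. This proves (i).

The probability in (ii) equals $\P(D_\infty>\varepsilon e^y,\ \mathsf m\ge A-y)$. If $\xi_j>y+\log\varepsilon$ and $\mathsf m_j-H_j\ge A-y$, then $\Z_j>\varepsilon e^A$. Hence the expression in (ii) is at most $\mu\varepsilon^{-1}\widetilde{\mathsf E}(K_{y+\log\varepsilon};\Z_\infty>\varepsilon e^A)$. The Cauchy--Schwarz inequality finishes the proof.
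\hfill$\Box$

\medskip
Define the continuous, positive and strictly decreasing function $\psi(y):=-\log\E\exp(-e^{-y}D_\infty)$. The branching property gives the usual multiplicative martingales:
\begin{equation}\label{mult}
\E_y\big(e^{-\lambda D_\infty}\,\big|\,\F_k\big)=\exp\Big\{-\sum_{x\in\N(k)}\psi(V(x)-\log\lambda)\Big\},\qquad\lambda>0.
\end{equation}
In particular, $M_k:=\sum_{x\in\N(k)}\psi(V(x))$ satisfies $f(M_k)=\E_y(f(D_\infty)|\F_k)$, and $M_k\to D_\infty$ a.s. Put
\[
\ell_1(y):=e^yf(\psi(y))=\int_0^\infty\exp(-se^{-y})\P(D_\infty>s)\dd s.
\]
By Lemma \ref{lem:tail} (i), $\ell_1$ is Lipschitz and increases to $\infty$, and
\begin{equation}\label{l10}
\ell_1(y)-\ell_0(y)=\int_0^\infty(e^{-s}-1_{\{s\le1\}})\,e^y\P(D_\infty>se^y)\dd s
\end{equation}
is bounded. It follows that, as $y\to\infty$,
\begin{equation}\label{psi}
e^y\psi(y)-\ell_1(y)\to0,\qquad\frac{\psi(y-\log\lambda)}{\psi(y)}\to\lambda,\qquad h(y)=\psi(y)+O(e^{-y}).
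\end{equation}
We also get
\begin{equation}\label{dom}
e^{-y}+|h(y)|\lesssim\psi(y)\lesssim\varrho(y),\qquad y\ge0.
\end{equation}

\subsection{Seneta--Heyde scaling}

For finite variance and for stable spines, the first assertion below is due to \cite{AS} and \cite{HLZ,BM2} respectively.

\begin{lemma}\label{lem:SH}
Under {\bf(H3)}, $W_n/p_n\to D_\infty$ and $\max_{x\in\N(n)}e^{-V(x)}/p_n\to0$ in probability.
\end{lemma}
\textbf{Proof:} Recall \eqref{Ddec}, \eqref{Wdec} and that $p_{n+1}/p_n\to1$. It is therefore enough to prove that $W_n^+/p_n\to B$, and to prove the second assertion for $\N^+(n)$.

Write $W_n^+/p_n=U_n+U_n'$, where $U_n'$ collects the particles with $p_nR(V(x))\le\varepsilon$. Lemma \ref{lem:rw} (ii) gives $\limsup_n\E U_n'\lesssim\varepsilon^\delta$. The other particles satisfy $1+V(x)\gtrsim\varepsilon/p_n$, so $e^{-V(x)}/p_n\to0$ uniformly over them. This proves the second assertion.

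Fix $k\le n$. For $u\in\N^+(k)$, let $U_n[u]$, $D_n^+[u]$ and $B[u]$ be the contributions of the descendants of $u$. Then
\[
0\le\varepsilon U_n[u]\le D_n^+[u]=\E(B[u]\,|\,\F_n),
\]
by uniform integrability of $D_n^+$. Let $\varphi(x)=x^2$ on $[0,1]$ and $\varphi(x)=2x-1$ for $x>1$. For independent $\zeta_i\ge0$, truncation at $1$ gives $\E|\sum_i(\zeta_i-\E\zeta_i)|\le\sqrt s+2s$, where $s=\sum_i\E\varphi(\zeta_i)$. Applying this conditionally on $\F_k$ and using the convexity of $\varphi$, we obtain
\[
\varepsilon\,\E|U_n-\E(U_n|\F_k)|\le\sqrt{s_k}+2s_k,\qquad s_k:=\E\sum_u\varphi(B[u])\le2\E\big(B\,(1\wedge\max_uB[u])\big).
\]
Since $B[u]\le e^{-V(u)}D_\infty(u)$, Lemma \ref{lem:tail} gives $\P(\max_uB[u]>\eta|\F_k)\lesssim W_k/\eta\to0$. Hence $s_k\to0$ as $k\to\infty$.

By Lemma \ref{lem:rw} (iii), $\liminf_n\E(W_n^+|\F_k)/p_n\ge D_k^+$. Both $\E(W_n^+|\F_k)/p_n$ and $D_k^+$ have mean $\mu$, so the first converges to the second in $L^1$. Altogether,
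\[
\limsup_{n\to\infty}\E|W_n^+/p_n-B|\lesssim\varepsilon^\delta+\varepsilon^{-1}(\sqrt{s_k}+s_k)+\E|D_k^+-B|.
\]
Let $k\to\infty$ and then $\varepsilon\to0$.
\hfill$\Box$

\subsection{A maximal inequality}

\begin{lemma}\label{lem:max}
Let $(s^u_k)_{k\ge0}$ be finitely many independent supermartingales with values in $[0,\eta]$. Put $a:=\sum_u\E(s^u_0-s^u_\infty)$ and $v:=\eta a+\sum_u\E(s^u_\infty)^2$. Then, for every integer $J\ge1$,
\[
\sum_u\E\sup_k(s_k^u)^2\le16v,\qquad\E\sup_k\Big|\sum_u(s_k^u-\E s_k^u)\Big|\le\frac aJ+6\sqrt{Jv}.
\]
\end{lemma}
\textbf{Proof:} Let $s^u=N^u-A^u$ be the Doob decomposition, with $A_0^u=0$. The conditional mean of $A^u_\infty-A^u_k$ at time $k$ is at most $\eta$. Since $A^u$ is predictable,
\[
\E(A_\infty^u)^2\le2\E\sum_k(A^u_{k+1}-A^u_k)(A_\infty^u-A_k^u)\le2\eta\,\E A_\infty^u.
\]
Hence $\sum_u\E(A^u_\infty)^2\le2v$ and $\sum_u\E(N^u_\infty)^2\le4v$. As $0\le s^u\le N^u$, Doob's inequality gives the first bound. It also gives $\E\sup_k|\sum_u(N_k^u-\E N_k^u)|\le4\sqrt v$.

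Let $A:=\sum_uA^u$. Cover $\{0,1,\dots,\infty\}$ by at most $J$ closed intervals on each of which $\E A_k$ varies by at most $a/J$. By monotonicity, $\sup_k|A_k-\E A_k|$ exceeds the maximum over the endpoints by at most $a/J$. Each $A_k$ has variance at most $2v$, so this maximum has mean at most $2\sqrt{Jv}$.
\hfill$\Box$

\section{Proof of Theorem \ref{thm}}

\subsection{The contribution of one particle}\label{ss:one}

We first check that \eqref{nu} makes sense. Let $g$ be $\psi$ or $h$. Since $e^yg(y)=\ell_1(y)+O(1)$ at $+\infty$ and $\ell_1$ is Lipschitz, the map $m\mapsto g(m+\cdot)/\varrho$ is continuous for the supremum norm on each half-line $[-r,\infty)\cap\LL$. For finite $j$, the sequence $\omega^{g,j}(m)$ belongs to $\mathcal C$ and has limit $e^{-m}\Z_j$. This follows from $M_k\to D_\infty$, $W_k\to0$ and \eqref{psi}. By Lemma \ref{lem:B} and \eqref{far}, the positions in $\B_\infty$ are bounded below, and the sums of $\varrho(V(x))$ over its generations are bounded.

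Thus, almost surely, the maps $m\mapsto\omega^{g,j}(m)\in\mathcal C$ are continuous, and by \eqref{far} they converge locally uniformly to $\omega^{g,\infty}$. Also $\chi_j=\chi_\infty$ for large $j$, by \eqref{far} and because $\varrho\ge1$ on $(-\infty,0]$. So we can define a measure on the Polish space $E:=\LL\times\mathcal C^2$ by
\[
\bar\nu(F):=\frac1\mu\int_\LL e^m\,\mathsf E\big(\chi_\infty F(m,\omega^{\psi,\infty}(m),\omega^{h,\infty}(m))\big)\dd m.
\]
Its last marginal is $\nu$. We denote the points of $E$ by $(m,\omega^\psi,\omega^h)$.

Under $\P_y$, let $T$ be the first generation in which the minimum $\mathsf m$ is attained. Define the \emph{mark} of the tree by
\[
\mathsf c:=(\mathsf m,\omega^\psi,\omega^h)\in E,\qquad\omega^g_i:=\sum_{|x|=T+i}g(V(x)).
\]
Let $M^*:=\sup_kM_k=\|\omega^\psi\|$.

\begin{prop}\label{prop:one}
Let $0<\eta\le1$.

(i) $e^y\P_y(M^*>\eta)\lesssim\eta^{-2}$ for all $y$.

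(ii) $\lim_{A\to\infty}\sup_ye^y\P_y(M^*>\eta,\ \mathsf m\ge A)=0$.

(iii) If $F$ is bounded and continuous on $E$ and vanishes on $\{\|\omega^\psi\|\le\eta\}$, then $e^y\E_yF(\mathsf c)\to\bar\nu(F)$ as $y\to\infty$.
\end{prop}
\textbf{Proof:} (i) By Doob's inequality and Lemma \ref{lem:tail} (i), $f(\eta)^2\P_y(M^*>\eta)\le\E_yf(D_\infty)^2\lesssim e^{-y}$.

(ii) Fix $\lambda>1$. By \eqref{psi}, if $A$ is large, then $\psi(s-\log\lambda)\ge\lambda\psi(s)/2$ for $s\ge A$. Let $\varsigma:=\inf\{k:M_k>\eta\}$. Suppose that $\varsigma<\infty$ and that generation $\varsigma$ lies in $[A,\infty)$. Then \eqref{mult} gives
\[
\P_y(D_\infty\le\eta/4\,|\,\F_\varsigma)\le e^{\lambda\eta/4}e^{-\lambda\eta/2}.
\]
Hence
\[
\P_y(M^*>\eta,\ \mathsf m\ge A)\le\P_y(D_\infty>\eta/4,\ \mathsf m\ge A)+e^{-\lambda\eta/4}\P_y(M^*>\eta).
\]
Use (i) and Lemma \ref{lem:tail} (ii), letting $A\to\infty$ and then $\lambda\to\infty$.

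(iii) Suppose first that $F$ vanishes for large $m$. Every particle of generation $T$ located at $\mathsf m$ belongs to $\T$. Averaging over these particles and applying \eqref{spine}, we find
\[
e^y\E_yF(\mathsf c)=\mathsf E\sum_{j\ge0}F_j(y-H_j),\qquad F_j(m):=e^m\chi_jF(m,\omega^{\psi,j}(m),\omega^{h,j}(m)).
\]
Lemma \ref{lem:ren} gives the result. In general we may assume $F\ge0$, and we multiply $F$ by $1\wedge(A+1-m)_+$. As $A\to\infty$, the error on the left tends to $0$ uniformly in $y$ by (ii). On the right we use monotone convergence.
\hfill$\Box$

\medskip
Since $\|\omega^\psi\|\ge\psi(m)$ for every mark and $\bar\nu$-a.e., (iii) applies to all bounded continuous $F$ vanishing for large $m$. By (i) and (iii), $\bar\nu(\|\omega^\psi\|>\eta)<\infty$. If $\|\omega^\psi\|<\psi(0)$, then all positions are positive, so $\|\omega^h\|\lesssim\|\omega^\psi\|$ by \eqref{dom}. Thus $\nu(\|\omega\|>\eta)<\infty$ as well.

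We now prove \eqref{Pi}. The first identity follows by translating $m$, because $\omega^{h,\infty}_\infty(m)=e^{-m}\Z_\infty$. By (iii),
\begin{equation}\label{tail}
\lim_{y\to\infty}e^y\P(D_\infty>se^y)=\Pi(s,\infty)
\end{equation}
at continuity points $s>0$. So for $0<a\in\LL$ we have $\ell_0(y+a)-\ell_0(y)\to\pi_a:=\int_1^{e^a}\Pi(s,\infty)\dd s$. It follows that $e^y\psi(y)/y\to\pi_a/a$, and hence that $M_k\to(\pi_a/a)D_\infty$. As $M_k\to D_\infty$, we get $\pi_a=a$.

Finally, \eqref{l10}, \eqref{psi}, \eqref{tail} and dominated convergence give
\begin{equation}\label{kappa}
\lim_{y\to\infty}e^y(h(y)-\psi(y))=\kappa:=-c-\int(f(x)-x\wedge1)\Pi(\dd x).
\end{equation}

\subsection{Poisson limit for the large contributions}

In the rest of this section the hypotheses of Theorem \ref{thm} hold, and $z:=\theta D_\infty$. We measure positions from $b_n$, writing $y_x:=V(x)-b_n$. For a particle $v$, let $\mathsf c_v$, $\mathsf m_v$, $T_v$, $M_k(v)$, $M^*(v)$ and $W_k(v)$ be the quantities defined earlier, computed in the subtree of $v$ from the positions $y_x$. Generations are still counted from the root of the whole tree. The letter $u$ always denotes a particle of $\N(n)$. For $0<\eta<\psi(0)\wedge\frac12$, let
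\[
\varsigma_u:=\inf\{k\ge n:M_k(u)>\eta\}.
\]
For $t\in(0,1]$, let $k_n(t):=\min\{k\ge n:t_n(k)\le t\}$. By Lemma \ref{lem:rw} (i),
\begin{equation}\label{mesh}
\sup_{k\ge n}\big(t_n(k)-t_n(k+1)\big)\to0.
\end{equation}
Hence $t_n(k_n(t))\to t$. For $k=k_n(t)$, Lemma \ref{lem:SH} then gives
\begin{equation}\label{mass}
\sum_{v\in\N(k)}e^{-y_v}\to tz,\qquad\min_{v\in\N(k)}y_v\to\infty\qquad\mbox{in probability}.
\end{equation}

\begin{lemma}\label{lem:int}
Let $t\in(0,1]$ and $k=k_n(t)$. Let $F\ge0$ be a bounded Lipschitz function on $E$ which vanishes for large $m$. Then, in probability,
\begin{align}
\sum_u\E\big(W_k(u)1_{\{\varsigma_u>k\}}\,\big|\,\F_n\big)&\to tz,\label{intW}\\
\sum_u\E\big(F(\mathsf c_u)1_{\{t_n(T_u)\le t\}}\,\big|\,\F_n\big)&\to tz\bar\nu(F).\label{intF}
\end{align}
\end{lemma}
\textbf{Proof:} By Proposition \ref{prop:one} (i) and \eqref{mass} with $t=1$, the number of $u$ with $M^*(u)>\eta$ is tight. So is $\max_uM^*(u)$, because $\limsup_ye^y\P_y(M^*\ge K)\le\bar\nu(\|\omega^\psi\|\ge K)\to0$ as $K\to\infty$. Moreover $W_k(u)\le M^*(u)\max_{v\in\N(k)}e^{-y_v}/\psi(y_v)$, and this maximum tends to $0$ in probability. Hence
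\begin{equation}\label{Xi}
\Xi_n:=\sum_uW_k(u)1_{\{M^*(u)>\eta\}}\to0\qquad\mbox{in probability}.
\end{equation}
Put $z_n:=\sum_ue^{-y_u}$. By \eqref{mass} and \eqref{Xi}, $\sum_uW_k(u)1_{\{\varsigma_u>k\}}-tz_n\to0$ in probability. Given $\F_n$, the terms of this sum are independent, bounded by $C\eta$ by \eqref{dom}, and of total mean at most $z_n$. So its conditional second moment is at most $z_n^2+C\eta z_n$. This proves \eqref{intW}.

For $v\in\N(k)$ with ancestor $u$, let $\Delta_v:=\sup_{j\ge n}(M_j(u)-M_j(v))$, where $M_j(v)=0$ for $j<k$. Given $\F_k$, the variable $\Delta_v$ is independent of the subtree of $v$, and $\Delta_v\le M^*(u)$. By Proposition \ref{prop:one} (i),
\begin{equation}\label{iso}
\P\big(\exists v\in\N(k):M^*(v)>\eta,\ \Delta_v>\eta\,\big|\,\F_k\big)\lesssim\eta^{-2}\E(\Xi_n|\F_k).
\end{equation}
The right side tends to $0$ in probability by \eqref{Xi}, since $\Xi_n$ is dominated by the tight $\F_k$-measurable variable $\sum_ve^{-y_v}$.

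Let $F$ vanish for $m\ge A$, and take $\eta<\psi(A)$. Suppose that the event in \eqref{iso} does not occur. If $\mathsf m_v<A$, then $M^*(v)>\eta$, so $\Delta_v\le\eta$. The part of the subtree of $u$ outside that of $v$ then lies above $A\vee0$. Thus $\mathsf m_u=\mathsf m_v$ and $T_u=T_v$, and by \eqref{dom} the marks $\mathsf c_u$ and $\mathsf c_v$ are within $C\eta$ of each other. In particular, $v\mapsto u$ is a bijection from $\{v:\mathsf m_v<A\}$ onto $\{u:\mathsf m_u<A,\ T_u\ge k\}$. The size of these sets is tight and does not depend on $\eta$. As $\eta$ is arbitrary,
\[
\sum_uF(\mathsf c_u)1_{\{T_u\ge k\}}-\sum_{v\in\N(k)}F(\mathsf c_v)\to0\qquad\mbox{in probability}.
\]
By Proposition \ref{prop:one} (iii) and \eqref{mass},
\[
\E\big(e^{-\sum_vF(\mathsf c_v)}\,\big|\,\F_k\big)\to\exp\{-tz\bar\nu(1-e^{-F})\}\qquad\mbox{in }L^1.
\]
Condition on $\F_n$ and use the martingale convergence theorem on the right side. This gives
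\[
\prod_u(1-q_u)\to\exp\{-tz\bar\nu(1-e^{-F})\},\qquad q_u:=\E\big((1-e^{-F(\mathsf c_u)})1_{\{T_u\ge k\}}\,\big|\,\F_n\big),
\]
in probability. Since $q_u\lesssim e^{-y_u}$, we get $\sum_uq_u\to tz\bar\nu(1-e^{-F})$. Every function of the kind considered is a multiple of $1-e^{-F}$ for another such function $F$. Also, $T_u\ge k$ is equivalent to $t_n(T_u)\le t$. This proves \eqref{intF}.
\hfill$\Box$

\medskip
From now on $\eta$ ranges over a sequence decreasing to $0$, chosen so that
\[
\bar\nu\big(\omega_i^\psi=\eta\mbox{ for some }i\in\mathbb Z\cup\{\infty\}\big)=0.
\]
Then $E_\eta:=\{\|\omega^\psi\|>\eta\}$ has a $\bar\nu$-null boundary. The index $\iota:=\min\{i:\omega^\psi_i>\eta\}$ is locally constant at $\bar\nu$-almost every point of $E_\eta$.

It suffices to prove that every subsequence has a further subsequence along which the convergence in Theorem \ref{thm} is almost sure. We extract one along which \eqref{mass}, \eqref{intW} and \eqref{intF} hold almost surely, for all rational $t$, all our $\eta$, and all $F=(1\wedge(A-m)_+)F'$. Here $A$ is an integer, and $F'$ ranges over a countable convergence determining class of non-negative bounded Lipschitz functions on $E$.

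Fix an outcome for which these limits hold. Write $\P^n$ and $\E^n$ for the conditional law and expectation given $\F_n$. Then $z$ is a constant, and the subtrees of the particles $u$ are independent under $\P^n$. Constants below may depend on the outcome, but not on $n$ or $\eta$. Removing the cutoff in $m$ by Proposition \ref{prop:one} (ii), we obtain the weak convergence of finite measures
\begin{equation}\label{weak}
\sum_u\P^n\big((t_n(T_u),\mathsf c_u)\in\cdot\,\big)\longrightarrow z\,\dd t\otimes\bar\nu\qquad\mbox{on }[0,1]\times E_\eta.
\end{equation}
The total masses of the summands tend to $0$ uniformly. So the points $(t_n(T_u),\mathsf c_u)$ with $\mathsf c_u\in E_\eta$ converge in law to a Poisson process with this finite intensity.

\subsection{Uniform control of the small contributions}

For a mark in $E_\eta$, put $\widehat\omega_i:=\omega_i^h1_{\{i\ge\iota\}}$. By \eqref{dom}, $\|\widehat\omega-\omega^h\|\lesssim\eta$. Define
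\[
\kappa_\eta:=\int_{E_\eta}f(\omega_\infty^\psi)\dd\bar\nu,\qquad
Y_n^\eta(k):=\sum_{u:\,\mathsf c_u\in E_\eta}\big(\widehat\omega^u_\infty-\widehat\omega^u_{k-T_u}\big)-z(\kappa_\eta+\kappa)t_n(k).
\]

\begin{lemma}\label{lem:small}
$\displaystyle\lim_{\eta\to0}\limsup_{n\to\infty}\E^n\sup_{k\ge n}|Y_n(k)-Y_n^\eta(k)|=0$.
\end{lemma}
\textbf{Proof:} Let $\zeta_u:=e^{-y_u}D_\infty(u)$, so that $e^{b_n}D_\infty=\sum_u\zeta_u$. For $k\ge n$, put
\[
r_k^u:=1_{\{\varsigma_u>k\}}\sum_{x\in\N(k),\,x\ge u}h(y_x),\qquad s_k^u:=1_{\{\varsigma_u>k\}}f(M_k(u)),\qquad\widetilde s_k^{\,u}:=1_{\{\varsigma_u>k\}}W_k(u).
\]
Then $r^u_\infty=\zeta_u1_{\{\varsigma_u=\infty\}}$, $\widetilde s^{\,u}_\infty=0$, and
\begin{equation}\label{diff}
Y_n(k)-Y_n^\eta(k)=z(\kappa_\eta+\kappa)t_n(k)-\sum_u(r_k^u-r_\infty^u).
\end{equation}
Before $\varsigma_u$, every particle $x$ in the subtree of $u$ satisfies $\psi(y_x)\le\eta$. So by \eqref{kappa} there is $\varepsilon(\eta)$, tending to $0$ with $\eta$, such that
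\begin{equation}\label{lin}
|r_k^u-s_k^u-\kappa\widetilde s_k^{\,u}|\le C(s_k^u)^2+\varepsilon(\eta)\widetilde s_k^{\,u},\qquad n\le k\le\infty.
\end{equation}

Both $s^u$ and $\widetilde s^{\,u}$ are supermartingales with values in $[0,C\eta]$. By \eqref{mult},
\[
\E^n(s_k^u-s_\infty^u)=\E^n\big(f(\zeta_u);k<\varsigma_u<\infty\big).
\]
By Lemma \ref{lem:tail} (i) and Proposition \ref{prop:one} (i), this is $\lesssim e^{-y_u}\int_0^1(x^{-1}\wedge\eta^{-2})\dd x\lesssim e^{-y_u}\log(1/\eta)$. Also $\E^n(s_\infty^u)^2\le\E^n(\zeta_u\wedge\eta)^2\lesssim\eta e^{-y_u}$, and $\widetilde s^{\,u}_n\le e^{-y_u}$. So Lemma \ref{lem:max} applies to both families with $a\lesssim\log(1/\eta)$ and $v\lesssim\eta\log(1/\eta)$. Taking $J=\lceil\eta^{-1/3}\rceil$, we get
\begin{equation}\label{conc}
\sum_u\E^n\sup_k(s_k^u)^2+\E^n\sup_k\Big|\sum_u(s_k^u-\E^ns_k^u)\Big|+\E^n\sup_k\Big|\sum_u(\widetilde s_k^{\,u}-\E^n\widetilde s_k^{\,u})\Big|\lesssim\eta^{1/4}.
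\end{equation}

It remains to identify the means. We claim that, uniformly in $k\ge n$,
\begin{equation}\label{means}
\sum_u\E^n\widetilde s_k^{\,u}=zt_n(k)+o(1),\qquad\sum_u\E^n(s_k^u-s_\infty^u)=z\kappa_\eta t_n(k)+o(1).
\end{equation}
The left sides are non-negative and non-increasing in $k$. It is therefore enough to consider $k=k_n(t)$ with $t\in(0,1]$ rational. The first relation is then \eqref{intW}. For the second, note that $\varsigma_u=T_u+\iota(\mathsf c_u)$ when $\mathsf c_u\in E_\eta$, and that $\iota$ is tight under the measures in \eqref{weak}. By \eqref{mesh}, we may replace $T_u$ by $\varsigma_u$ in \eqref{weak}. Integrating $f(\omega^\psi_\infty)$ then gives the second relation.

The lemma follows from \eqref{diff}--\eqref{means}.
\hfill$\Box$

\medskip
\textbf{Proof of Theorem \ref{thm}:} Construct $\Gamma^z$ from a Poisson process with intensity $z\,\dd t\otimes\bar\nu$. Let $X^{z,\eta}_t$ be the sum of the $\omega_\infty^i$ over the atoms in $[0,t]\times E_\eta$, minus $z(\kappa_\eta+\kappa)t$. Let $\Gamma^{z,\eta}$ be the curve built from $X^{z,\eta}$ with the decorations $\widehat\omega^i$. Let $\Gamma_n^\eta$ be the polygonal curve built from $Y_n^\eta$.

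We first show that $\Gamma_n^\eta$ converges in law to $\Gamma^{z,\eta}$ under $\P^n$. We use the Poisson convergence above, the almost everywhere continuity of $\widehat\omega$, and Skorokhod's representation theorem. We may thus suppose that the finitely many points $(t_n(T_u),\widehat\omega^u)$ converge to the points $(t_i,\widehat\omega^i)$, where the $t_i\in(0,1)$ are distinct. Given $\varepsilon>0$, choose $J$ with
\[
\sum_i\sup_{j\ge J}\big(|\widehat\omega^i_{-j}|+|\widehat\omega^i_j-\widehat\omega^i_\infty|\big)<\varepsilon.
\]
By \eqref{mesh}, the windows $[T_u-J,T_u+J]$ are eventually disjoint and contained in $[n,\infty)$, and $t_n\to t_i$ on the $i$th window. Match the part of $\Gamma_n^\eta$ over this window with the part $|j|\le J$ of the $i$th decoration, vertex by vertex. On each remaining stretch, both curves have monotone abscissa and stay within vertical distance $\varepsilon+o(1)$ of the same straight line, and their ranges of abscissae agree in the limit. Hence $\limsup_n\mathrm{dist}(\Gamma_n^\eta,\Gamma^{z,\eta})\le2\varepsilon$.

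Next, by \eqref{kappa}, $X^z-X^{z,\eta}$ is the compensated sum of the $f(\omega^i_\infty)$ plus the ordinary sum of the $\omega^i_\infty-f(\omega^i_\infty)$, both taken over the atoms with marks outside $E_\eta$. These atoms have $\omega^i_\infty\le\eta$ and $\|\omega^i\|\lesssim\eta$. Also $\int_{(0,\eta]}x^2\Pi(\dd x)\lesssim\eta$ by \eqref{Pi}. Doob's inequality now shows that
\[
\mathrm{dist}(\Gamma^{z,\eta},\Gamma^z)\le\sup_t|X_t^{z,\eta}-X_t^z|+C\eta\underset{\eta\to0}{\longrightarrow}0\qquad\mbox{in probability}.
\]
Finally, $\mathrm{dist}(\Gamma_n,\Gamma_n^\eta)\le\sup_k|Y_n(k)-Y_n^\eta(k)|$. By Lemma \ref{lem:small}, the law of $\Gamma_n$ under $\P^n$ converges to that of $\Gamma^z$. This holds for almost every outcome along the extracted subsequence, as required.
\hfill$\Box$

\medskip
\textbf{Proof of Corollary \ref{cor}:} Regular variation gives $t_n(k)=(k/n)^{-1/\alpha}+o(1)$ uniformly in $k\ge n$. For fixed $t$, almost surely $(t,X_t^z)$ is the only point of $\Gamma^z$ with abscissa $t$. If curves converge to $\Gamma^z$, any points on them whose abscissae tend to $t$ must converge to this point. This gives (i). Part (ii) holds because the largest absolute ordinate is a continuous function of the curve.

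For (iii), note that $\mathsf P(\chi_\infty>0)>0$ by \eqref{Pi}. On this event all positions in $\B_\infty$ are non-negative. Since $\ell(y)\to\infty$, for all large $m$ we have
\[
\omega_0^{h,\infty}(m)\ge e^{-m}\ell(m)>e^{-m}\Z_\infty=\omega_\infty^{h,\infty}(m).
\]
So $\nu(\omega_0>\omega_\infty)=\infty$. If $z>0$, there is thus almost surely a time $t_i\in(2^{-1/\alpha},1)$ at which $\Gamma^z$ goes strictly below both $X^z_{t_i-}$ and $X^z_{t_i}$.

By the theorem, the completed graph of $(Y_n(\lfloor an\rfloor))_{a\in[1,2]}$ converges in law, in the Hausdorff distance, to $\{(a,x):a\in[1,2],\ (a^{-1/\alpha},x)\in\Gamma^{z}\}$ with $z=\theta D_\infty$. On $\{D_\infty>0\}$, this set is not the completed graph of a c\`adl\`ag function. Convergence in $M_2$ is Hausdorff convergence of completed graphs, and it is implied by convergence in each of the other three topologies \cite{Whitt}. This proves (iii).
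\hfill$\Box$

\section{Proofs of Propositions \ref{prop:lin} and \ref{prop:ex}}

\begin{lemma}\label{lem:l0}
If $\E(B\log_+B)<\infty$ and $\E_\Q(\log_+\Theta)^2<\infty$, then $\ell_0(y)-R(y)$ has a finite limit as $y\to\infty$.
\end{lemma}
\textbf{Proof:} Put $\lambda_j:=\log\Z_j$ and $\lambda^*:=\sup_j|\lambda_j|$. We first show that $\widetilde{\mathsf E}\lambda^*<\infty$. Choose $\varepsilon>0$ with $e^\varepsilon\mathbf Ee^{-H_1/2}<1$. Then
\[
B\le\Z_j\le\Z_0+2\Big(\sum_{l\ge1}e^{\varepsilon l-H_l/2}\Big)\sup_{l\ge1}e^{-\varepsilon l}\Theta_l.
\]
The sum has finite mean. The $\log_+$ of the supremum has mean at most $\sum_l\E_\Q(\log_+\Theta-\varepsilon l)_+<\infty$. The inequality $xy\le x\log_+x+e^y$ and Lemma \ref{lem:tail} give
\[
\mu\widetilde{\mathsf E}\log_+\Z_0=\E(B\log_+D_\infty)\le2\E(B\log_+B)+2\E(1\vee D_\infty)^{1/2}<\infty.
\]
Finally, $B\log_+(1/B)$ is bounded. Hence $\widetilde{\mathsf E}\lambda^*<\infty$.

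Let $g(s):=1\wedge e^s$ and $\ell_*(y):=\mu\mathbf E\sum_jg(y-H_j)$. By the key renewal theorem, $\ell_*(y)-R(y)$ converges. By \eqref{bias},
\begin{equation}\label{lstar}
\ell_*(y)-\ell_0(y)=\mu\widetilde{\mathsf E}\sum_j\big(g(y-H_j)-g(y-H_j-\lambda_j)\big).
\end{equation}
If each $\lambda_j$ is truncated to $[-A,A]$, the right side converges by Lemma \ref{lem:ren}. The truncation changes the sum by at most $Q_y(\lceil\lambda^*\rceil)1_{\{\lambda^*>A\}}$, where
\[
Q_y(r):=\sum_j\big(g(y-H_j+r)-g(y-H_j-r)\big),\qquad r=1,2,\dots
\]
Only indices with $H_j>y-r$ contribute to $Q_y(r)$. By the Markov property at the first of them, $Q_y(r)$ is stochastically dominated by
\[
\sum_{i\ge0}1\wedge e^{2r-H_i}\le Cr+e^{2r}\sum_{i\ge Cr}e^{-H_i}.
\]
If $C$ is a large integer, the last term has $L^2$ norm $O(e^{-r})$. So $N_y:=\sum_r(Q_y(r)-Cr)_+$ is bounded in $L^2$, uniformly in $y$. The truncation error in \eqref{lstar} is at most $\mu\widetilde{\mathsf E}(C\lceil\lambda^*\rceil+N_y;\lambda^*>A)$. This tends to $0$ as $A\to\infty$, uniformly in $y$.
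\hfill$\Box$

\medskip
By Wald's identity, $R(y)-y$ is the mean overshoot of $(H_j)$ above $y$. By renewal theory \cite[Chapter XI]{Feller}, it has a finite limit along $\LL$ if $\mathbf EH_1^2<\infty$, and it tends to $+\infty$ otherwise.

\medskip
\textbf{Proof of Proposition \ref{prop:lin}:} Under {\bf(H4)}, Lemmas \ref{lem:theta} and \ref{lem:B} show that Lemma \ref{lem:l0} applies. We saw after \eqref{betamom} that $\mathbf EH_1^2<\infty$. So both $\ell_0(y)-R(y)$ and $R(y)-y$ converge.
\hfill$\Box$

\medskip
\textbf{Proof of Proposition \ref{prop:ex}:} (i) Choose $d>520$ such that $e^d/2$ is an integer. Let each particle have $e^d/2$ children with displacement $d$ and, with probability $e^{-d}/2$, one extra child with displacement $-d$. Then $S/d$ is the simple random walk, $\mu=d$ and $R(id)=(i+1)d$.

The mean number of particles of $\bigcup_n\N^+(n)$ at $id$ is $2e^{id}$ for $i\ge0$. An extra child of such a particle contributes $id\,e^{-(i-1)d}$ to the martingale $D_n^+$. It contributes $e^{-id}$ to the martingale $\E(\#\T_1|\F_n)$. Adding the variances of the increments, we get
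\[
\mathrm{Var}\,B\le d^2\sum_{i\ge1}i^2e^{-(i-1)d}\le12d^2,\qquad\mathrm{Var}\,\#\T_1\le\sum_{i\ge0}e^{-(i+1)d}\le2e^{-d}.
\]
The Galton--Watson process $(\#\T_j)$ therefore has mean $e^{-jd}$ and variance at most $4e^{-jd}$ at time $j$. The Paley--Zygmund inequality gives $\P(\T_j\neq\emptyset)\ge e^{-jd}/5$ and $\P(B>d/2)\ge1/52$. By \eqref{Ddec} and the branching property, $\P(D_\infty>e^{jd}d/2)\ge e^{-jd}/260$. So \eqref{tail} gives $\Pi[d/2,\infty)\ge1/260>2/d$. In view of \eqref{Pi}, $x\Pi(x,\infty)$ is not constant, and $X$ is not stable.

For each $s\in\R$, there are $b_n\in d\mathbb Z$ such that $s_n:=b_n-\frac12\log n\to s$ along a subsequence. With $\ell(y)=y$, the variable \eqref{classic} for $k=n$ equals $e^{-s_n}Y_n(n)-s_n\sqrt nW_n$. Its conditional law thus converges along this subsequence to an infinitely divisible law with L\'evy tail
\[
x\mapsto\sqrt{2/(\pi\sigma^2)}\,D_\infty\,e^s\,\Pi(e^sx,\infty).
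\]
This depends on $s$ on $\{D_\infty>0\}$.

(ii) Let $\xi>0$ have a density, mean $1$, finite variance and infinite third moment. With probability $\frac12e^{-s}\P(\xi\in\dd s)$, let a particle have a single child with displacement $-s$. Otherwise give it a bounded random number of children with displacement $1$, in such a way that the overall mean number of these is $e/2$. Then $S_1$ is $-\xi$ or $1$ with equal probability, and {\bf(A1)}--{\bf(A3)} hold.

In the proofs of Lemmas \ref{lem:theta} and \ref{lem:B}, the bound \eqref{beta} was needed only for the siblings of the spine. In this example it holds for them with a constant in place of $\Lambda_k$. Those proofs therefore give the hypotheses of Lemma \ref{lem:l0}. On the other hand, $G$ grows linearly, so
\[
\mathbf EH_1^2=\frac12\int\E\big((\xi-y)_+^2\big)G(\dd y)=\infty.
\]
Hence $\ell_0(y)-y\to+\infty$. Take $\ell=\ell_0$ and $b_n=\frac12\log n$. Then \eqref{classic} for $k=n$ equals $Y_n(n)+\sum_ue^{-y_u}(\ell_0(y_u)-y_u)$. The first term is tight by Theorem \ref{thm}. By \eqref{mass}, the second tends to $+\infty$ in probability on $\{D_\infty>0\}$.

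(iii) Let $K_1<K_2<\cdots$ be positive integers. Each particle picks $k\ge1$ with probability $2^{-k}$. It then has independent Poisson numbers of children with displacements $K_k$, $-1$ and $0$, with respective means
\[
\frac{e^{K_k}}{2K_k},\qquad\frac1{2e},\qquad\frac12-\sum_{i\ge1}\frac{2^{-i}}{2K_i}.
\]
Condition {\bf(H1)} holds, and $\mu=1$. Condition {\bf(H4)} holds because $W_1$ and $\widetilde W_1$ are square integrable.

Fix $K_1,\dots,K_j$ and let $K_{j+1}\to\infty$. The particles that have a displacement of at least $K_{j+1}$ on their ancestral line contribute at most $n/K_{j+1}$ to $\E W_n$. So, for fixed $n$, the number $p_n$ and the law of $W_n$ converge to their analogues $p_n'$ and $W_n'$ in the model with $K_i=\infty$ for $i>j$, in which these children are absent. The convergence is uniform in $K_{j+2},K_{j+3},\dots$

The walk $S'$ of that model has bounded steps and negative mean. The function $s\mapsto\mathbf Ee^{sS_1'}$ has positive derivative at $1$, so it attains a minimum $r<1$ at some $s\in(0,1)$. Exponential tilting by $s$ makes $S'$ centered, which gives $p_n'=r^{n+o(n)}$. Moreover,
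\[
\E(W_n')^{1-s}\le\E\sum_{|x|=n}e^{-(1-s)V(x)}=r^n.
\]
Thus $W_n'/p_n'\to0$ in probability. We can therefore choose first $n_j>n_{j-1}$ and then $K_{j+1}$ so that $\P(W_{n_j}>p_{n_j}/j)<1/j$, whatever the later $K_i$ are.

In the resulting model take $\ell=\ell_0$ and $b_n=\lceil-\log p_n\rceil$. Then $Y_n(n)=\sum_u(\zeta_u-\E(\zeta_u\wedge1|\F_n))$. By Lemma \ref{lem:tail} (i), $\sum_u\E((\zeta_u\wedge1)^2|\F_n)\lesssim W_n/p_n$. This bounds both $\P(\max_u\zeta_u>1|\F_n)$ and the conditional variance of $\sum_u\zeta_u\wedge1$. Hence $Y_{n_j}(n_j)\to0$ in probability. Along a further subsequence $e^{b_n}p_n$ converges, and the conclusion of Theorem \ref{thm} would give a non-zero limit.
\hfill$\Box$

\end{document}
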